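\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\innerprod}[2]{\langle\, #1 , #2 \,\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem1}{Theorem 1}

\title[A short proof for DKG in two space dimensions]{A short proof of local well-posedness below the charge norm for the Dirac-Klein-Gordon system in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Ancona, Foschi and Selberg showed that the Dirac-Klein-Gordon system in two space dimensions is locally well-posed for spinor data in $H^s$, $s>-1/5$, and meson data in a corresponding range of Sobolev spaces. We give an elementary proof of their theorem, for the whole range of exponents and for arbitrary masses. The nonlinear estimates are obtained from one change of variables in the plane, the Cauchy-Schwarz inequality, and a pointwise inequality for the triangle formed by three interacting frequencies. No Strichartz estimate is used, and no dyadic or angular decomposition.
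\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The subject of this note is the Dirac-Klein-Gordon system (DKG) on $\R^{1+2}$,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
  -i(\partial_t+\alpha\cdot\nabla)\psi &= (\phi-M)\beta\psi,
  \\
  (\partial_t^2-\Delta+m^2)\phi &= \innerprod{\beta\psi}{\psi},
\end{aligned}
\right.
\qquad (M,m\ge0).
\end{equation}
The spinor $\psi$ takes values in $\C^2$, the meson field $\phi$ is real, and $\innerprod{z}{w}=w^\dagger z$. The $2\times2$ matrices $\alpha^1,\alpha^2,\beta$ are hermitian, anticommute with one another, and have square $I$. We prescribe
\begin{equation}\label{Data}
  \psi(0)=\psi_0\in H^s,\qquad \phi(0)=\phi_0\in H^r,\qquad \partial_t\phi(0)=\phi_1\in H^{r-1}.
\end{equation}
The conserved charge $\norm{\psi(t)}_{L^2}^2$ lies at the level $s=0$, while the massless problem is scale invariant at $(s,r)=(-1/2,0)$.

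Bournaveas \cite{Bournaveas} solved this problem locally for $s>1/4$, $r=s+1/2$ and for $s>1/8$, $r=s+5/8$. D'Ancona, Foschi and Selberg observed in \cite{DFS3d} that after dualization both nonlinearities are governed by the null form $\innerprod{\beta\psi}{\psi'}$, and in \cite{DFS2d} they used this to pass below the charge:

\begin{theorem}[\cite{DFS2d}]\label{Thm1}
The problem \eqref{DKG}, \eqref{Data} is locally well-posed whenever
\begin{equation}\label{Region}
  s>-\frac15,\qquad
  \max\left(\frac14-\frac s2,\frac14+\frac s2,s\right)<r<\min\left(\frac34+2s,\frac34+\frac{3s}2,1+s\right).
\end{equation}
\end{theorem}

The full statement is given in Section \ref{Null}. Gr\"unrock and Pecher \cite{GP} later proved that the solutions are global when $s\ge0$ and $r=s+1/2$.

Our purpose is to simplify the proof of Theorem \ref{Thm1}. The original argument splits two bilinear estimates into twelve integrals, several of which are divided further according to the values of $s$ and $r$. Most are bounded by an extension of the bilinear Strichartz estimate of Klainerman and Tataru \cite{KT}. One interaction, when $s<-1/8$, requires in addition an improved form of the null form estimate of Klainerman and Machedon \cite{KM}.

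Two general tools have since become available for such problems: the product law for wave-Sobolev spaces \cite{DFSprod}, applied to DKG in \cite{ST}, and Selberg's bilinear estimates for thickened cones \cite{Selberg2d}, from which trilinear estimates for DKG are derived by dyadic summation in \cite{SelbergDKG}. They shorten the deduction, but much of the work is then inside the quoted tool. The basic estimate of \cite{Selberg2d}, for example, is proved by bounding intersections of thickened circles, tiling frequency space, and making a Whitney decomposition in the angle.

We use none of these results. The only estimate we quote is the standard one for the linear Cauchy problem in $X^{s,b}$ spaces. The idea is as follows. A product of two waves can be estimated in $L^2$ in two elementary ways. If their velocities differ by $\theta$, a change of variables gives a bound with the factor $\theta^{-1/2}$. If the triangle formed by their frequencies has least altitude $h$, Cauchy-Schwarz gives the same bound with the factor $(1+h)^{1/2}$. When one of the waves has frequency $N_0$ we have $\theta\ge h/N_0$, so one of the two factors is $O(N_0^{1/4})$. This accounts for the number $1/4$ in \eqref{Region}. Both bounds can be proved with $\theta$ and $h$ kept inside the integral as weights, and then only a pointwise comparison of weights is left. It is the same for both equations and for all signs.

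The closest earlier argument is that of \cite[Section 3]{Selberg2d}, where a transversality bound for separated sectors is balanced against a volume bound for nearly parallel ones. Theorem \ref{Thm3} below is a weighted counterpart of this pair of bounds, and its transversal half is a variant of the estimate in \cite{KM}. The change of variables is of a kind familiar from Fefferman \cite{Fefferman} and Bourgain \cite{Bourgain}, and the symmetric treatment of the three frequencies follows Tao \cite{Tao}. The function spaces, the null structure, the duality and the relation between angles and modulations come from \cite{DFS3d,DFS2d}. What we add is a proof of the weighted bounds without localization, and the pointwise inequality (Lemma \ref{KeyLemma}) which shows that they suffice for the whole region \eqref{Region}.

Section \ref{Notation} collects the notation. In Section \ref{Null} we deduce Theorem \ref{Thm1} from a single trilinear estimate, Theorem \ref{Thm2}, and state the weighted bounds as Theorem \ref{Thm3}. These two theorems are proved in Sections \ref{Thm2Proof} and \ref{Thm3Proof}.

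\section{Notation}\label{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents and the masses, and $A\sim B$ if $A\lesssim B\lesssim A$. We put $\angles{\cdot}=1+\abs{\cdot}$ and $D=\nabla/i$, and denote by $\widetilde u(\tau,\xi)$ the space-time Fourier transform of $u$.

Since $(\xi\cdot\alpha)^2=\abs{\xi}^2I$, the matrices
\[
  \Pi_\pm(\xi)=\frac12\left(I\pm\frac{\xi}{\abs{\xi}}\cdot\alpha\right)
\]
are complementary orthogonal projections. On $\psi_\pm=\Pi_\pm(D)\psi$, the operator $-i(\partial_t+\alpha\cdot\nabla)$ acts as $-i\partial_t\pm\abs{D}$. We use the spaces of tempered distributions with the norms
\begin{align*}
  \norm{u}_{X_\pm^{s,b}}&=\norm{\angles{\xi}^s\angles{\tau\pm\abs{\xi}}^b\,\widetilde u}_{L^2},
  &
  \norm{\psi}_{Y^{s,b}}^2&=\norm{\psi_+}_{X_+^{s,b}}^2+\norm{\psi_-}_{X_-^{s,b}}^2,
  \\
  \norm{u}_{H^{s,b}}&=\norm{\angles{\xi}^s\angles{\abs{\tau}-\abs{\xi}}^b\,\widetilde u}_{L^2},
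  &
  \norm{u}_{\mathcal H^{s,b}}&=\norm{u}_{H^{s,b}}+\norm{\partial_tu}_{H^{s-1,b}}.
\end{align*}
In each of them Schwartz functions are dense, and multiplication by $\chi(t)$ is bounded for $\chi\in C_c^\infty(\R)$. The duals of $Y^{s,b}$ and $H^{s,b}$ under the $L^2$ pairing are $Y^{-s,-b}$ and $H^{-s,-b}$. For $b\ge0$ we have
\begin{equation}\label{Inclusions}
  X_\pm^{s,b}\subset H^{s,b},\qquad H^{s,-b}\subset X_\pm^{s,-b},
\end{equation}
and $H^{s,b}\subset C(\R;H^s)$ if $b>1/2$. Spaces of restrictions to $S_T=(0,T)\times\R^2$ carry the quotient norm and are written $Y^{s,b}(S_T)$, etc. As $\Pi_\pm(D)$ acts in $x$ only, $\psi\in Y^{s,b}(S_T)$ if and only if $\psi_\pm\in X_\pm^{s,b}(S_T)$ for both signs.

An interaction of three waves is described by signs $e_0,e_1,e_2\in\{\pm1\}$ and a point of
\[
  \Gamma=\left\{(X_0,X_1,X_2): X_j=(\tau_j,\xi_j)\in\R^{1+2},\ X_0+X_1+X_2=0\right\}.
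\]
The measure on $\Gamma$ is $dX_i\,dX_j$, which is the same for all pairs $i\ne j$. We ignore the null set where some $\xi_j$ vanishes, and define
\[
  \lambda_j=e_j\abs{\xi_j},\qquad \omega_j=e_j\frac{\xi_j}{\abs{\xi_j}},\qquad
  N_j=\angles{\xi_j},\qquad L_j=\angles{\tau_j+\lambda_j}.
\]
Thus $\xi_j=\lambda_j\omega_j$, and $\omega_j$, $N_j$, $L_j$ are the velocity, frequency and modulation of the $j$-th wave. Further, with $\{i,j,k\}=\{0,1,2\}$,
\begin{gather*}
  \mu=\min(N_0,N_1,N_2),\qquad N=\max(N_0,N_1,N_2),\qquad L=\max(L_0,L_1,L_2),
  \\
  \theta_k=\abs{\omega_i-\omega_j},\qquad
  h=\frac{\abs{\xi_i\wedge\xi_j}}{\max(\abs{\xi_0},\abs{\xi_1},\abs{\xi_2})},
\end{gather*}
where $\xi\wedge\eta=\det(\xi,\eta)$. The number $h$ does not depend on $i,j$: it is the least altitude of the triangle with sides $\xi_0,\xi_1,\xi_2$. Note that $\theta_k\le2$ and $\angles{h}\le N$, and that the two largest $N_j$ are comparable.

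Finally, a weight $w\ge0$ on $\Gamma$ is called \emph{admissible} if
\[
  \int_\Gamma w\,F_0(X_0)F_1(X_1)F_2(X_2)\lesssim\norm{F_0}_{L^2}\norm{F_1}_{L^2}\norm{F_2}_{L^2}
  \qquad\text{for all $F_0,F_1,F_2\ge0$}.
\]
A weight dominated by a finite sum of admissible weights is admissible.

\section{Null structure and bilinear estimates}\label{Null}

We need the null structure of \cite{DFS3d} in the following form.

\begin{lemma}\label{NullLemma}
If $z_j\in\C^2$ and $(\omega_j\cdot\alpha)z_j=z_j$ for $j=1,2$, then
$\abs{\innerprod{\beta z_1}{z_2}}\le\frac12\theta_0\abs{z_1}\abs{z_2}$.
\end{lemma}

\begin{proof}
The matrix $\omega_2\cdot\alpha$ is hermitian and anticommutes with $\beta$, so
\[
  2\innerprod{\beta z_1}{z_2}
  =\innerprod{\beta(\omega_1\cdot\alpha)z_1}{z_2}+\innerprod{\beta z_1}{(\omega_2\cdot\alpha)z_2}
  =\innerprod{\beta\bigl((\omega_1-\omega_2)\cdot\alpha\bigr)z_1}{z_2}.
\]
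The matrix on the right has norm $\abs{\omega_1-\omega_2}=\theta_0$.
\end{proof}

Here is the complete statement of the main result.

\begin{theorem1}
Assume \eqref{Region}, and let $b=1/2+\varepsilon$ with $\varepsilon>0$ small enough, depending on $s$ and $r$. For all data \eqref{Data} there is a $T>0$, which is a continuous function of the norm of the data, and a solution
\[
  \psi\in C([0,T];H^s),\qquad \phi\in C([0,T];H^r)\cap C^1([0,T];H^{r-1})
\]
of \eqref{DKG}, \eqref{Data} on $S_T$ such that
\begin{equation}\label{Class}
  \psi_\pm\in X_\pm^{s,b}(S_T),\qquad \phi\in\mathcal H^{r,b}(S_T).
\end{equation}
It is the only solution satisfying \eqref{Class}, and it is a locally Lipschitz function of the data in all these norms.
\end{theorem1}

Both nonlinearities are controlled by one estimate.

\begin{theorem}\label{Thm2}
Let $s_0,s_1,s_2\in\R$ satisfy, for $(i,j)=(1,2)$ and $(2,1)$,
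\begin{equation}\label{Conditions}
  s_0+s_i>0,\qquad s_0+s_i+\frac{s_j}2>\frac14,\qquad s_0+s_1+s_2>\frac14,\qquad s_1+s_2>-\frac12.
\end{equation}
Then there is a $c<1/2$ such that
\begin{equation}\label{Trilinear}
  \left|\int_{\R^{1+2}}\phi\innerprod{\beta\psi}{\psi'}\,dt\,dx\right|
  \lesssim\norm{\phi}_{H^{s_0,c}}\norm{\psi}_{Y^{s_1,c}}\norm{\psi'}_{Y^{s_2,c}}
\end{equation}
for all Schwartz functions $\phi:\R^{1+2}\to\C$ and $\psi,\psi':\R^{1+2}\to\C^2$.
\end{theorem}

For $(s_0,s_1,s_2)=(1-r,s,s)$, the conditions \eqref{Conditions} are
\[
  r<1+s,\qquad r<\frac34+\frac{3s}2,\qquad r<\frac34+2s,\qquad s>-\frac14.
\]
For $(s_0,s_1,s_2)=(r,s,-s)$, they amount to $r>\abs{s}$ and $r>1/4+\abs{s}/2$. All of these follow from \eqref{Region}; in particular $r>1/4>-s$. Hence, by duality,
\begin{equation}\label{Bilinear}
\begin{aligned}
  \norm{\innerprod{\beta\psi}{\psi'}}_{H^{r-1,-c}}&\lesssim\norm{\psi}_{Y^{s,c}}\norm{\psi'}_{Y^{s,c}},
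  \\
  \norm{\phi\beta\psi}_{Y^{s,-c}}&\lesssim\norm{\phi}_{H^{r,c}}\norm{\psi}_{Y^{s,c}},
\end{aligned}
\end{equation}
with $c=1/2-2\varepsilon$, for every sufficiently small $\varepsilon>0$.

These bounds extend the two products by continuity from Schwartz functions, and so give a meaning to \eqref{DKG} when $s<0$. Each extended product $B$ satisfies $\chi B(u,v)=B(\chi u,v)=B(u,\chi v)$ for real $\chi(t)\in C_c^\infty(\R)$, by density. The restriction of $B(u,v)$ to $S_T$ therefore depends only on those of $u$ and $v$, and \eqref{Bilinear} holds on $S_T$ with the same constants.

The linear estimate that we quote is \cite[Lemma 5]{DFS3d}. It is stated there for any real symbol in any dimension, and we need two cases. The two symbols below differ by at most $1$, so they lead to the same spaces $X_\pm^{s,b}$.

\begin{lemma}\label{LinearLemma}
Let $\ell(\xi)=\abs{\xi}$ or $\ell(\xi)=(1+\abs{\xi}^2)^{1/2}$. Let $s\in\R$, $0<\varepsilon\le1/4$, $b=1/2+\varepsilon$, $c=1/2-2\varepsilon$ and $0<T\le1$. For $f\in H^s$ and $F\in X_\pm^{s,-c}(S_T)$, the problem $(-i\partial_t\pm\ell(D))u=F$, $u(0)=f$ has a unique solution in $X_\pm^{s,b}(S_T)$, and uniformly in $T$,
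\[
  \norm{u}_{X_\pm^{s,b}(S_T)}\lesssim\norm{f}_{H^s}+T^\varepsilon\norm{F}_{X_\pm^{s,-c}(S_T)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm1}, given Theorem \ref{Thm2}]
This is the usual iteration. Let $R$ be the norm of the data, $\Lambda=(1-\Delta)^{1/2}$ and $T\le1/4$. Let $E_T$ consist of the pairs $(\psi,\phi)\in Y^{s,b}(S_T)\times H^{r,b}(S_T)$ with $\phi$ real. Consider first the linear system
\begin{equation}\label{LinearSystem}
  -i(\partial_t+\alpha\cdot\nabla)\psi=F,\qquad (\partial_t^2+\Lambda^2)\phi=G,
\end{equation}
with $G$ real and with the data \eqref{Data}. The first equation splits under $\Pi_\pm(D)$. The second is solved by $\phi=\phi_++\phi_-$, $\partial_t\phi=-i\Lambda(\phi_+-\phi_-)$, where
\[
  (-i\partial_t\pm\Lambda)\phi_\pm=\pm\tfrac12\Lambda^{-1}G,\qquad
  \phi_\pm(0)=\tfrac12(\phi_0\pm i\Lambda^{-1}\phi_1).
\]
By Lemma \ref{LinearLemma} and \eqref{Inclusions}, $(\psi,\phi,\partial_t\phi)$ is continuous on $[0,T]$ with values in $H^s\times H^r\times H^{r-1}$, a class in which solutions of \eqref{LinearSystem} are unique, and
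\begin{align}
  \label{Linear1}
  \norm{(\psi,\phi)}_{E_T}&\lesssim R+T^\varepsilon\left(\norm{F}_{Y^{s,-c}(S_T)}+\norm{G}_{H^{r-1,-c}(S_T)}\right),
  \\
  \label{Linear2}
  \norm{\phi}_{\mathcal H^{r,b}(S_T)}&\lesssim R+\norm{G}_{H^{r-1,-c}(S_T)}.
\end{align}
To see \eqref{Linear2}, extend $G$ and solve on the slab $\abs{t}<1/2$. (Lemma \ref{LinearLemma} applies there: start from zero data at $t=-1/2$, and add a free wave to match the data at $t=0$.) This bounds $\phi$ in $H^{r,b}$ and $\partial_t\phi$ in $H^{r-1,b}$ on that slab. If $\chi\in C_c^\infty(-1/2,1/2)$ equals $1$ on $[0,1/4]$, then $\chi\phi$ is an extension with the required $\mathcal H^{r,b}$ norm.

For $U=(\psi,\phi)\in E_T$, let $\Phi(U)$ be the solution of \eqref{LinearSystem}, \eqref{Data} with
\[
  F=(\phi-M)\beta\psi,\qquad G=\innerprod{\beta\psi}{\psi}+(1-m^2)\phi.
\]
We estimate the quadratic terms by \eqref{Bilinear}, and the linear ones by the inclusions $Y^{s,b}\subset L_t^2H^s\subset Y^{s,-c}$ and $H^{r,b}\subset H^{r-1,-c}$. Then \eqref{Linear1} gives, in the norm of $E_T$ and for some $C\ge1$,
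\begin{align}
  \notag
  \norm{\Phi(U)}&\le CR+CT^\varepsilon(1+\norm{U})\norm{U},
  \\
  \label{Difference}
  \norm{\Phi(U)-\Phi(U')}&\le CT^\varepsilon(1+\norm{U}+\norm{U'})\norm{U-U'}.
\end{align}
Define $T$ by $CT^\varepsilon(1+4CR)=1/2$. Then $\Phi$ is a contraction of the ball $\norm{U}\le2CR$. Its fixed point solves \eqref{DKG}, \eqref{Data} and satisfies \eqref{Class}, by \eqref{Linear2}. For two sets of data of norm at most $R$, the same estimates applied to the difference of the solutions give the Lipschitz dependence.

Any two solutions in the class \eqref{Class} with the same data are fixed points of $\Phi$. By \eqref{Difference} they agree on an interval $[0,T']$ whose length depends only on their norms in $E_T$. Translating in time and repeating, we find that they agree on $[0,T]$.
\end{proof}

The only analytic input in the proof of Theorem \ref{Thm2} is the following.

\begin{theorem}\label{Thm3}
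Let $b>1/2$ and $\{i,j,k\}=\{0,1,2\}$. For every choice of signs, the weights
\[
  \frac{\theta_k^{1/2}}{(\mu L_iL_j)^b}
  \qquad\text{and}\qquad
  \frac{\angles{h}^{-1/2}}{(\mu L_iL_j)^b}
\]
are admissible.
\end{theorem}

\section{Proof of Theorem \ref{Thm2}}\label{Thm2Proof}

\subsection{Reduction to a comparison of weights}

The integral in \eqref{Trilinear} is a constant multiple of
\[
  \sum_{e_1,e_2}\int_\Gamma\widetilde\phi(X_0)\innerprod{\beta z_1}{z_2},
  \qquad\text{where}\quad
  z_1=\widetilde{\psi_{e_1}}(X_1),\quad z_2=\widetilde{\psi'_{-e_2}}(-X_2).
\]
Since $\Pi_{-e_2}(-\xi_2)=\Pi_{e_2}(\xi_2)$, we have $(\omega_j\cdot\alpha)z_j=z_j$ for $j=1,2$, so Lemma \ref{NullLemma} applies. The norms of $\psi$ and $\psi'$ in \eqref{Trilinear} control the $L^2$ norms of $N_j^{s_j}L_j^c\abs{z_j}$. Split the integral according to the sign of $\tau_0$, and let $e_0$ be the opposite sign, so that $L_0=\angles{\abs{\tau_0}-\abs{\xi_0}}$. It now suffices to find $c<1/2$ such that, for all signs,
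\[
  w=\frac{\theta_0}{P\,(L_0L_1L_2)^c},\qquad\text{where}\quad P=N_0^{s_0}N_1^{s_1}N_2^{s_2},
\]
is admissible. Set
\[
  W=\sum_{k=0}^2\left(\theta_k+\frac1{\angles{h}}\right)L_k.
\]
By Theorem \ref{Thm3} and $L_k^{1/2}\le L_k^b$, the weight $W^{1/2}(\mu L_0L_1L_2)^{-b}$ is admissible for every $b>1/2$. So we only have to prove that
\begin{equation}\label{Goal}
  w\lesssim\frac{W^{1/2}}{(\mu L_0L_1L_2)^b}\qquad\text{for some $c<1/2<b$}.
\end{equation}

\subsection{Estimate for the null symbol}

\begin{lemma}\label{KeyLemma}
Let $\nu=\min(N_1,N_2)$. Then $\theta_0^2\le2W$ and $\nu\theta_0^2\le32N_0^{1/2}W$.
\end{lemma}

\begin{proof}
The first bound holds because $\theta_0\le2$ and $\theta_0\le W$. For the second, expand $\lambda_0^2=\abs{\lambda_1\omega_1+\lambda_2\omega_2}^2=(\lambda_1+\lambda_2)^2-\lambda_1\lambda_2\theta_0^2$ to get
\[
  \abs{\xi_1}\abs{\xi_2}\theta_0^2=\abs{\lambda_1+\lambda_2+\lambda_0}\,\abs{\lambda_1+\lambda_2-\lambda_0}.
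\]
The first factor on the right is at most $3L$, since $\tau_0+\tau_1+\tau_2=0$. The second is at most $4\max(\abs{\xi_1},\abs{\xi_2})$, and it is also at most $3L+2\abs{\xi_0}\le3N_0L$. As $\min(\abs{\xi_1},\abs{\xi_2})=\nu-1$ and $\theta_0\le2$, these two bounds give, respectively,
\begin{equation}\label{Angle}
  \nu\theta_0^2\le16L,\qquad \nu\theta_0\le5N_0^{1/2}L.
\end{equation}

If $L=L_0$, we multiply the second inequality by $\theta_0$ and use $\theta_0L_0\le W$. Otherwise we may assume $L=L_1$, by symmetry. Now
\[
  \theta_1=\abs{\omega_0-\omega_2}\ge\abs{\omega_0\wedge\omega_2}
  =\frac{\abs{\xi_0\wedge\xi_2}}{\abs{\xi_0}\abs{\xi_2}}\ge\frac h{N_0}.
\]
Either $h\ge N_0^{1/2}$ or $1+h\le2N_0^{1/2}$, so
\[
  W\ge\left(\frac h{N_0}+\frac1{1+h}\right)L\ge\frac L{2N_0^{1/2}},
\]
and the first inequality in \eqref{Angle} completes the proof.
\end{proof}

\subsection{Proof of \eqref{Goal}}

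Put $Q=\mu\theta_0^2/(P^2W)$. We claim that for some $\delta>0$,
\begin{equation}\label{Gain}
  Q\lesssim N^{-2\delta}.
\end{equation}
Write $\mu=N^a$ with $0\le a\le1$.

Suppose $\mu=N_j$, where $\{i,j\}=\{1,2\}$. Then $\nu=\mu$ and $P\sim\mu^{s_j}N^{s_0+s_i}$. Lemma \ref{KeyLemma} gives $\mu\theta_0^2/W\lesssim\min(\mu,N^{1/2})$, hence $Q\lesssim N^{-2g(a)}$ with
\[
  g(a)=s_0+s_i+as_j-\min\left(\frac a2,\frac14\right).
\]
This function is affine on $[0,1/2]$ and on $[1/2,1]$, and the first three conditions in \eqref{Conditions} say exactly that it is positive at $0$, $1/2$ and $1$.

Suppose $\mu=N_0$. Then $\nu\sim N$ and $P\sim\mu^{s_0}N^{s_1+s_2}$. Lemma \ref{KeyLemma} gives $\mu\theta_0^2/W\lesssim\mu^{3/2}/N$, hence $Q\lesssim N^{-2g(a)}$ with
\[
  g(a)=s_1+s_2+\frac12+a\left(s_0-\frac34\right).
\]
This function is affine, and it is positive at $1$ and at $0$ by the last two conditions in \eqref{Conditions}. Thus \eqref{Gain} holds.

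It remains to trade part of this gain for a power of the modulations. Since $W\ge L/\angles{h}\ge L/N$, we also have $Q\lesssim N^A/L$ with $A=2+2\sum_j\abs{s_j}$. Taking a geometric mean with \eqref{Gain}, we get, for $\kappa>0$ small enough,
\[
  Q\lesssim N^{-2\delta(1-\kappa)+A\kappa}L^{-\kappa}\le(NL)^{-\kappa}\le(\mu L_0L_1L_2)^{-\kappa/3}.
\]
Choose $c=1/2-\kappa/12$ and $b=1/2+\kappa/12$. Then
\[
  w=\frac{Q^{1/2}W^{1/2}}{\mu^{1/2}(L_0L_1L_2)^c}
  \lesssim\frac{W^{1/2}}{(\mu L_0L_1L_2)^{c+\kappa/6}},
\]
which is \eqref{Goal}. Theorem \ref{Thm2} follows.

\section{Proof of Theorem \ref{Thm3}}\label{Thm3Proof}

The statement is symmetric in the indices, so we take $(i,j,k)=(1,2,0)$. We shall twice use that, for nonnegative $g_0,g_1,g_2\in L^2(\R)$ and $l\in\{0,1,2\}$,
\begin{equation}\label{OneD}
  \int_{y_0+y_1+y_2=0}\frac{g_0(y_0)g_1(y_1)g_2(y_2)}{\angles{y_l+d}^b}\,dy_1\,dy_2
  \lesssim\norm{g_0}_{L^2}\norm{g_1}_{L^2}\norm{g_2}_{L^2},
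\end{equation}
uniformly in $d\in\R$. This is Cauchy-Schwarz, applied first with $y_l$ fixed and then in $y_l$, where $2b>1$ is used.

\subsection{The first weight}

Write $\xi_l=(p_l,q_l)$. We bound $\theta_0$ by the sum of the absolute values of the two components of $\omega_1-\omega_2$, and $\mu^{-b}$ by $\sum_l\angles{q_l}^{-b}$ or by $\sum_l\angles{p_l}^{-b}$. As the two coordinates play the same role, it is enough to treat the weights
\[
  \frac{\abs{J}^{1/2}}{\angles{q_l}^b(L_1L_2)^b}\quad(l=0,1,2),
  \qquad\text{where}\quad
  J=\frac{e_1p_1}{\abs{\xi_1}}-\frac{e_2p_2}{\abs{\xi_2}}.
\]
For $l=1,2$ we replace $\tau_l$ by the variable $\sigma_l=\tau_l+\lambda_l$. This preserves the measure, and $L_l=\angles{\sigma_l}$. Fix $\sigma_1,\sigma_2$ and $q_1,q_2\ne0$, and consider the map of the plane
\begin{equation}\label{Map}
  (p_1,p_2)\longmapsto(\tau_0,p_0)=(\lambda_1+\lambda_2-\sigma_1-\sigma_2,\,-p_1-p_2).
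\end{equation}
Its Jacobian is $-J$. Because $t\mapsto t/\sqrt{1+t^2}$ is strictly increasing, $J$ has the same sign as the linear form $e_1p_1/\abs{q_1}-e_2p_2/\abs{q_2}$. The sets $\{J>0\}$ and $\{J<0\}$ are therefore half-planes. Each meets a line $p_1+p_2=\text{const}$ in an interval, along which $d\tau_0/dp_1=J$ has a fixed sign. So \eqref{Map} is injective on each half-plane.

Let $g_l(q)$ be the $L^2$ norm of $F_l(\tau,p,q)$ in $(\tau,p)$. Changing variables on the two half-planes, we obtain
\[
  \int_{\R^2}\abs{J}\,F_0(X_0)^2\,dp_1\,dp_2\le2g_0(q_0)^2.
\]
Keep $q_1,q_2$ fixed and integrate in $\sigma_1,\sigma_2,p_1,p_2$. By Cauchy-Schwarz,
\[
  \int_{\R^4}\frac{\abs{J}^{1/2}F_0F_1F_2}{(L_1L_2)^b}
  \le\left(\int_{\R^4}\frac{\abs{J}F_0^2}{\angles{\sigma_1}^{2b}\angles{\sigma_2}^{2b}}\right)^{1/2}g_1(q_1)g_2(q_2)
  \lesssim g_0(q_0)g_1(q_1)g_2(q_2).
\]
Now multiply by $\angles{q_l}^{-b}$, integrate in $q_1,q_2$, and apply \eqref{OneD}. Since $\norm{g_l}_{L^2}=\norm{F_l}_{L^2}$, the first weight is admissible.

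\subsection{The second weight}

Let $f_l(\xi)$ be the $L^2$ norm of $F_l(\tau,\xi)$ in $\tau$. We discard $L_2$ and integrate in $\tau_1,\tau_2$ by \eqref{OneD}, with $l=1$ and $d=\lambda_1$. It remains to prove
\begin{equation}\label{Spatial}
  \int_{\xi_0+\xi_1+\xi_2=0}\frac{f_0(\xi_0)f_1(\xi_1)f_2(\xi_2)}{\mu^b\angles{h}^{1/2}}\,d\xi_0\,d\xi_1
  \lesssim\norm{f_0}_{L^2}\norm{f_1}_{L^2}\norm{f_2}_{L^2}.
\end{equation}
This is symmetric in the three indices, so we may restrict to $\abs{\xi_1}\le\abs{\xi_2}\le\abs{\xi_0}$. For fixed $\xi_0$, let $p$ and $q$ be the components of $\xi_1$ parallel and perpendicular to $\xi_0$. Then $h=\abs{q}$ and $\mu\ge\max(\angles{p},\angles{q})$, so on this region
\[
  \int\frac{d\xi_1}{\mu^{2b}\angles{h}}\le\int_{\R^2}\frac{dp\,dq}{\angles{p}^{b+1/2}\angles{q}^{b+1/2}}\lesssim1.
\]
Hence $f_0\mu^{-b}\angles{h}^{-1/2}$ has $L^2$ norm $\lesssim\norm{f_0}_{L^2}$ over the region, while $f_1f_2$ has $L^2$ norm at most $\norm{f_1}_{L^2}\norm{f_2}_{L^2}$. Cauchy-Schwarz gives \eqref{Spatial}. This proves Theorem \ref{Thm3}, and with it Theorems \ref{Thm2} and \ref{Thm1}.

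\end{document}
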